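\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Indistinguishability by walking around a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the grafting principle of El Alami, Pete and Tim\'ar: in an invariant percolation on a Cayley graph, any one infinite branch of a cluster determines its invariant properties. The original proof treats clusters with one, two and infinitely many ends by three different constructions. We use a single one, the walk around the minimal spanning forest. The only probabilistic tools are the mass transport principle and the Borel--Cantelli lemma.

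We then deduce indistinguishability for the interchange process, the loop $O(n)$ model with positive weights on amenable Cayley graphs, biased corner percolation and the Poisson zoo. We also show that every component property is essentially a tail property.
\end{abstract}

\tableofcontents

\section{Introduction and results}

Let $G$ be a Cayley graph of a finitely generated group $\Gamma$, and take a random subgraph of $G$ with a $\Gamma$-invariant law. Its infinite clusters are \textbf{indistinguishable} if, for each measurable invariant property, almost surely all of them have it or none does. The property may refer to the whole configuration as seen from the cluster.

Lyons and Schramm \cite{LS} proved indistinguishability for \textbf{insertion tolerant} percolation, using the transience of random walk on the clusters. Gaboriau and Lyons \cite{GL} related the notion to ergodicity of the cluster equivalence relation. Hutchcroft and Nachmias \cite{HN} and Tim\'ar \cite{T} established it for \textbf{random spanning forests}.

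El Alami, Pete and Tim\'ar \cite{EPT} found a principle that also covers recurrent clusters. It is the main general result of their paper, and we call it the \textbf{grafting principle}:
\begin{quote}
\emph{Couple two copies of an invariant percolation. If a cluster of the first and a cluster of the second share an infinite branch, and the copies agree around the distant parts of that branch, then the two clusters have the same invariant properties.}
\end{quote}
The precise statement is Theorem~\ref{t.graft}. It contains \cite[Proposition 2.2]{EPT} together with the extension to infinite modifications in \cite[Remark 2.3]{EPT}.

The strategy, which descends from \cite{LS}, is to approximate the property by a local event and to test that event along a stationary sequence of vertices in the shared branch. The difficulty is to find a sequence that serves both copies. In \cite{EPT} one first shows that the two clusters have equally many ends, using the absence of isolated ends in infinitely ended clusters and a theorem on the growth of two-ended ones. Infinitely ended clusters are then handled by transience, and two-ended clusters by ordering cut sets. Recurrent one-ended clusters need an iterated exchange of random walk excursions, and a density argument based on the ergodic theorem.

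Our observation is that one sequence works in all cases: \textbf{walk around the minimal spanning forest of the cluster}. This walk iterates a permutation of the directed edges, so it is stationary. It cannot close up on an infinite tree, so it tends to infinity. Cutting off a branch changes the permutation in only finitely many places on that branch, so the two copies have a trajectory in common. Subsection~\ref{ss.proofs} turns these three sentences into a complete proof.

The ingredients have earlier sources. Depth-first traversal of invariant trees was used to build invariant bijections in \cite{FLT,HP}; see also \cite{BHK}. Lyons, Peres and Schramm \cite{LPS} proved that minimal spanning forests are stable under finite changes of the weights, and Lemma~\ref{l.contour}(ii) is a variant of this. Lemma~\ref{l.orbit} is a form of \cite[Lemma 2.1]{EPT}, proved without ergodic averages. Two other works are close in spirit. Mu and Sapozhnikov \cite{MS} shorten the proof of \cite{LS} by running a random walk on a forest of trifurcations, which requires infinitely ended clusters. Baccelli and Khezeli \cite{BK} reduce component properties to tail properties of branches in oriented one- or two-ended forests. Our contribution is to apply the contour of the minimal spanning forest to grafting, where it removes every case distinction.

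We also give short derivations of the five applications in \cite[Theorems 1.1--1.5]{EPT}. The models are defined in Section~\ref{s.app}. The first three have two-ended components.

\begin{theorem}\label{t.inter}
On every Cayley graph and at every time $\beta>0$, the infinite cycles of the interchange process are indistinguishable, even by properties that depend on the clocks.
\end{theorem}

\begin{theorem}\label{t.loop}
Let $G$ be an amenable Cayley graph and let $x,n>0$. In every invariant limit point of the loop $O(n)$ measures with edge weight $x$, the infinite paths are indistinguishable.
\end{theorem}

Invariance and $x,n>0$ are the assumptions under which the proof in \cite[Section 3.2]{EPT} is carried out. The statement of \cite[Theorem 1.2]{EPT} does not list them, and we claim nothing without them.

\begin{theorem}\label{t.corner}
For $p,q\in(0,1)$ with $(p,q)\ne(\frac12,\frac12)$, the infinite paths of corner percolation are indistinguishable.
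\end{theorem}

The next proof also gives the Lyons--Schramm theorem for Cayley graphs.

\begin{theorem}\label{t.zoo}
The infinite clusters of a Poisson zoo on a Cayley graph are indistinguishable.
\end{theorem}

The last result needs no assumption on the model. For the wired uniform spanning forest it goes back to \cite{HN}.

\begin{theorem}\label{t.tail}
In an invariant labelled percolation on a Cayley graph, every component property agrees almost surely with a tail component property.
\end{theorem}

Section~\ref{s.gen} states and proves the grafting principle. It does not depend on Section~\ref{s.app}, which contains the applications.

\section{Definitions and general lemmas}\label{s.gen}

\subsection{Definitions}

Write $G=(V,E)$, and let $d$ be its degree, $o$ a fixed vertex and $B(v,R)$ the ball of radius $R$ around $v$. The group $\Gamma$ acts freely and transitively on $V$ by translations.

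Fix a Polish space $L$ and an invariant probability measure $\mu$ on the space $L^V$ of \textbf{labellings}. Labels of edges can be stored at their endpoints. A \textbf{percolation} is an equivariant measurable map $\eta\mapsto\omega$ from labellings to spanning subgraphs of $G$. In a site percolation we keep the edges between open sites. A \textbf{component property} is a measurable function $f:L^V\times V\to\{0,1\}$ that is invariant under the diagonal action of $\Gamma$, and such that $f(\eta,\cdot)$ is constant on each cluster of $\omega$. This constant is the \textbf{type} of the cluster.

Indistinguishability means that for each $f$, almost surely, all infinite clusters have the same type. If $\mu$ is ergodic, the common type is deterministic, which gives the zero--one formulation in \cite{EPT}.

A \textbf{surgery} is a pair $(\eta,\eta')$ of random labellings, coupled in any way, whose laws are both absolutely continuous with respect to $\mu$. We write $\omega,\omega'$ for their percolations and put
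\[
S=\{v\in V:\eta(v)\ne\eta'(v)\}.
\]
A subgraph \textbf{escapes} $S$ if, for each $R$, only finitely many of its vertices are within distance $R$ of $S$. This is automatic when $S$ is finite.

For graphs $H\subseteq K$, let $\partial_KH$ be the set of edges of $K$ that have an endpoint in $H$ but are not edges of $H$. A \textbf{branch} of $\omega$ is an infinite connected subgraph $H\subseteq\omega$ with $\partial_\omega H$ finite. There are only countably many branches.

\begin{theorem}[Grafting principle]\label{t.graft}
Let $f$ be a component property and $(\eta,\eta')$ a surgery. Almost surely, if $H$ is a branch of both $\omega$ and $\omega'$ and $H$ escapes $S$, then $f(\eta,v)=f(\eta',v)$ for all $v\in H$.
\end{theorem}

In \cite[Proposition 2.2 and Remark 2.3]{EPT}, both labellings have law $\mu$. On a given event they agree off a set $S_0$, and two clusters $K,K'$ are such that $K\setminus S_0$ and $K'\setminus S_0$ have a common infinite component $K_0$ that escapes $S_0$. Every edge of $\partial_\omega K_0\cup\partial_{\omega'}K_0$ joins $K_0$ to $S_0$, so there are finitely many such edges. Thus $K_0$ is a common branch escaping $S\subseteq S_0$. Theorem~\ref{t.graft} says that $K$ and $K'$ have the same type, which is the assertion of \cite{EPT}.

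A \textbf{dart} is a pair $a=(v,e)$, where $v$ is an endpoint of the edge $e$. We call $v$ its \textbf{base}, and a function of vertices applied to $a$ is evaluated at $v$. Numbering the edges at $o$ and translating, we identify the set of darts with $V\times\Z/d\Z$.

Let $U=(U_e)_{e\in E}$ be i.i.d.\ uniform weights in $[0,1]$, independent of all labellings. A \textbf{shift} is an equivariant measurable rule that assigns to $(\eta,U)$ a permutation $T$ of the darts. In a surgery, $T'$ denotes the permutation assigned to $(\eta',U)$, with the same $U$.

We use the \textbf{mass transport principle} \cite{BLPS}: a diagonally invariant $\phi:V\times V\to[0,\infty]$ satisfies $\sum_v\phi(o,v)=\sum_v\phi(v,o)$. On a Cayley graph this follows by summing $\phi(o,\gamma o)=\phi(\gamma^{-1}o,o)$ over $\gamma\in\Gamma$.

\subsection{Proof of the grafting principle}\label{ss.proofs}

We first show that a common trajectory forces equal types.

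\begin{lemma}\label{l.orbit}
Let $f:L^V\times V\to\{0,1\}$ be measurable and invariant, and let $T$ be a shift with $f(\eta,Ta)=f(\eta,a)$ for all $a$. In any surgery, almost surely, every dart $a$ such that
\begin{equation}\label{e.common}
T^ka=(T')^ka\ \text{ for all }k\ge0\qquad\text{and}\qquad\dist(T^ka,S)\to\infty\ \text{ as }k\to\infty
\end{equation}
satisfies $f(\eta,a)=f(\eta',a)$.
\end{lemma}

\begin{proof}
Approximate the event $\{f(\cdot,o)=1\}$ by cylinder events and translate. This gives radii $R_n\ge n$ and invariant $\{0,1\}$-valued functions $g_n$, where $g_n(\eta,v)$ depends only on the labels in $B(v,R_n)$, such that
\[
\mu\big(g_n(\cdot,o)\ne f(\cdot,o)\big)\le2^{-n}.
\]

Suppose first that $\eta$ has law $\mu$. Fix $n$ and $k$, and call $v$ bad if $g_n(\eta,v)\ne f(\eta,v)$. For each dart $a$, send a unit of mass from the base of $a$ to the base of $T^ka$, provided the latter is bad. As $T^k$ is a permutation, a bad vertex receives mass $d$, and other vertices receive nothing. By mass transport, each $a$ satisfies $\P(T^ka\text{ has a bad base})\le d2^{-n}$. This bound does not depend on $k$. So for \emph{any} deterministic sequence $(k_n)$, Borel--Cantelli shows that almost surely, for every $a$,
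\begin{equation}\label{e.read}
f(\eta,a)=f(\eta,T^{k_n}a)=g_n(\eta,T^{k_n}a)\qquad\text{for all large }n.
\end{equation}
By absolute continuity, \eqref{e.read} holds for both members of a surgery.

Now fix $a$, let $W$ be the event \eqref{e.common}, and choose $k_n\ge0$ so large that
\[
\P\big(W,\ \dist(T^{k_n}a,S)\le R_n\big)\le2^{-n}.
\]
By Borel--Cantelli, almost surely on $W$, the two labellings agree on $B(T^{k_n}a,R_n)$ for all large $n$. For such $n$ we have $g_n(\eta,T^{k_n}a)=g_n(\eta',(T')^{k_n}a)$, and \eqref{e.read} gives $f(\eta,a)=f(\eta',a)$.
\end{proof}

Next we construct the shift. The weights $U_e$ are almost surely distinct, and the construction is deterministic once they are given. For a subgraph $H$ of $G$, the \textbf{free minimal spanning forest} $F(H)$ consists of those edges of $H$ that are not the heaviest edge of any cycle of $H$. Clearly it has no cycles.

Let $\sigma_H$ be the involution of the darts that exchanges $(u,uv)$ and $(v,uv)$ for each $uv\in F(H)$ and fixes all other darts. Let $\rho$ be the rotation $(v,i)\mapsto(v,i+1)$ of $V\times\Z/d\Z$. The \textbf{contour map} of $H$ is the permutation
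\[
T_H=\rho\circ\sigma_H .
\]
In words: cross the current edge if it is in the forest, and then turn to the next edge. The base never leaves its component of $H$.

\begin{lemma}\label{l.contour}
\begin{enumerate}
\item[(i)] A dart based in an infinite component of $H$ has an infinite $T_H$-orbit.
\item[(ii)] If $H\subseteq K$ and $\partial_KH$ is finite, then $T_Ha=T_Ka$ for all but finitely many darts $a$ based in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the orbit $O$ is finite, and let $A$ be its set of bases. These trace a closed walk, with pauses, in $F(H)$. A closed walk in a forest crosses each of its edges in both directions, so $\sigma_HO=O$. Hence also $\rho O=T_H\sigma_HO=O$. The second equality says that $O$ contains every dart based in $A$. The first then says that no edge of $F(H)$ leaves $A$. But $A$ is a finite subset of an infinite component, so some edge of $H$ leaves $A$. The lightest such edge lies in $F(H)$, because every cycle through it contains a second edge leaving $A$. This is a contradiction.

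(ii) Write $\partial=\partial_KH$. We must show that only finitely many edges of $F(H)\sd F(K)$ touch $H$. Cycles of $H$ are cycles of $K$, so an edge of $F(K)\setminus F(H)$ that touches $H$ lies in $\partial$.

For each $e\in F(H)\setminus F(K)$, choose a cycle $C_e$ of $K$ whose heaviest edge is $e$. Suppose that $C_e\cap\partial=C_{e'}\cap\partial$ with $U_e>U_{e'}$. Then $C_e\sd C_{e'}$ has even degrees, avoids $\partial$, and has $e$ as its heaviest edge. It therefore contains a cycle through $e$. This cycle avoids $\partial$, so it lies in $H$, contradicting $e\in F(H)$. Hence $e\mapsto C_e\cap\partial$ is injective, and $|F(H)\setminus F(K)|\le2^{|\partial|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.graft}]
The contour map $T=T_\omega$ is a shift that preserves $f$, and $T'=T_{\omega'}$. Work on the almost sure event of Lemma~\ref{l.orbit}, and let $H$ be a common branch that escapes $S$. Take any dart $b$ based in $H$. By Lemma~\ref{l.contour}(i), the darts $b,T_Hb,T_H^2b,\dots$ are distinct, and all are based in $H$. By Lemma~\ref{l.contour}(ii), from some term $a$ onwards this sequence avoids the darts at which $T_H$ differs from $T$ or from $T'$. Thus
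\[
T^ka=T_H^ka=(T')^ka\qquad(k\ge0).
\]
These darts are distinct and $H$ escapes $S$, so their distance from $S$ tends to infinity. Lemma~\ref{l.orbit} gives $f(\eta,a)=f(\eta',a)$. Both sides are constant on $H$, which is connected in both configurations.
\end{proof}

\section{Applications}\label{s.app}

Throughout this section $f$ is a fixed component property.

\subsection{The interchange process}

Each edge carries an independent rate one Poisson process of rings on $[0,\beta]$, and these form the labelling $\eta$. Start with a particle at each vertex, and let each ring exchange the particles at the ends of its edge. Almost surely this defines a permutation $\pi$ of $V$, sending initial positions to final positions \cite{H}. Here $f$ is constant on the cycles of $\pi$. Acting on the first coordinate of $V\times\Z/d\Z$, both $\pi$ and $\pi^{-1}$ are shifts, so Lemma~\ref{l.orbit} applies directly. The surgery is essentially that of \cite{EPT}.

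\begin{proof}[Proof of Theorem~\ref{t.inter}]
Fix $u\ne v$ and a simple path $e_1,\dots,e_m$ from $u$ to $v$. Obtain $\eta'$ by adding one ring, at an independent uniform time, for each entry of the list $e_1,\dots,e_{m-1},e_m,e_{m-1},\dots,e_1$. Adding finitely many independent uniform points to a Poisson process gives an absolutely continuous law, so this is a surgery, with $S$ finite.

Let $J$ be the event that the new rings occur in the listed order, after all old rings on edges touching the path. Then $\P(J\mid\eta)>0$ almost surely, and on $J$ we have $\pi'=(u\;v)\circ\pi$.

Suppose that $J$ occurs and that $u,v$ lie in different infinite cycles of $\pi$. Then $\pi^k(u),\pi^k(v)\notin\{u,v\}$ for $k\ne0$. So $v$ has the same forward orbit under $\pi$ and $\pi'$. Likewise, $w=\pi^{-1}(u)$ has the same backward orbit under both, while $\pi'(w)=v$. Lemma~\ref{l.orbit}, for $\pi^{-1}$ and for $\pi$, gives almost surely
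\[
f(\eta,u)=f(\eta,w)=f(\eta',w)=f(\eta',v)=f(\eta,v).
\]
Since $\P(J\mid\eta)>0$, the event that $u$ and $v$ lie in infinite cycles of different types is null.
\end{proof}

\subsection{The loop $O(n)$ model}

A \textbf{loop configuration} is a spanning subgraph with all degrees in $\{0,2\}$. It serves as its own labelling. Given a finite $\Lambda\subset E$ and a boundary condition off $\Lambda$, a loop configuration has weight $x^{|\omega\cap\Lambda|}n^{\ell(\omega)}$, where $\ell(\omega)$ counts the loops and infinite paths meeting $\Lambda$. Let $\mu$ be an invariant weak limit of the resulting probability measures along an exhaustion of $E$. As in \cite{EPT}, we rewire along a cycle of connecting paths. We find the cycle by a count in the manner of \cite{BuK}.

\begin{proof}[Proof of Theorem~\ref{t.loop}]
For finite $D\subset E$, let $\theta_D\omega=\omega\sd D$ if this is a loop configuration, and $\theta_D\omega=\omega$ otherwise. This is a continuous involution of the loop configurations. When $\Lambda\supseteq D$, it changes weights by a factor of at most some $C=C(D,x,n)$. Passing to the limit gives $\mu\circ\theta_D^{-1}\le C\mu$, so $(\omega,\theta_D\omega)$ is a surgery. Rays common to two loop configurations are common branches. By Theorem~\ref{t.graft}, applied to all $D$, almost surely
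\begin{equation}\label{e.loop}
\text{no path of any $\theta_D\omega$ contains rays of two paths of $\omega$ of different types.}
\end{equation}

Suppose that infinite paths of both types coexist with positive probability. A \textbf{bridge} is a simple path of $G$ that joins infinite paths of different types and has no interior vertex on an infinite path. A shortest connection between the two types is a bridge. So for some $r$, the vertex $o$ is an endpoint of a bridge of length at most $r$ with probability $\delta>0$.

For finite $A\subset V$, take a maximal set of such endpoints in $A$ with mutual distances greater than $2r$. This gives vertex-disjoint bridges in the $r$-neighbourhood $A^r$ of $A$, whose expected number is at least $\delta|A|/|B(o,2r)|$. The number of infinite paths meeting $A^r$ is at most the number of edges leaving $A^r$. By amenability, we can choose $A$ so that the latter number is less than $\delta|A|/|B(o,2r)|$.

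With positive probability there are then more bridges than paths, and the multigraph that they form has a cycle. That is, there are distinct infinite paths $P_i$ and disjoint bridges $b_i$ from $P_i$ to $P_{i+1}$, indexed by $i\in\Z/m\Z$ with $m\ge2$. Delete the finite loops that meet these bridges. Delete from each $P_i$ the segment between $b_{i-1}$ and $b_i$, and add the bridges. The result is a loop configuration differing from $\omega$ in finitely many edges, in which $b_1$ joins a ray of $P_1$ to a ray of $P_2$. This contradicts \eqref{e.loop}.
\end{proof}

\subsection{Corner percolation}

Take independent signs $(\xi_i)_{i\in\Z}$ and $(\zeta_j)_{j\in\Z}$, with $\P(\xi_i=1)=p$ and $\P(\zeta_j=1)=q$. In $\Z^2$, the edge from $(i,j)$ to $(i,j+1)$ is open if $\xi_i=-(-1)^{i+j}$, and the edge from $(i,j)$ to $(i+1,j)$ is open if $\zeta_j=-(-1)^{i+j}$. Each vertex meets one open edge of each direction.

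Label $(i,j)$ by $(\xi_i,\zeta_j,(-1)^{i+j})$. The law of this labelling is invariant and ergodic under even translations. Its average with an odd translate is an invariant measure $\mu$ with respect to which it is absolutely continuous. A property invariant under even translations extends, by translating, to a component property for $\mu$.

The height function used below is from \cite{P}. The description of the infinite paths by their levels is from \cite{MMS}; we include a proof.

\begin{proof}[Proof of Theorem~\ref{t.corner}]
By symmetry, assume $q\ne\frac12$. Define two-sided walks by $X_0=Y_0=0$, $X_i-X_{i-1}=\xi_i$ and $Y_j-Y_{j-1}=\zeta_j$. Give the face with lower left corner $(i,j)$ the value $X_i+Y_j$, which has the parity of $i+j$. Then an edge is open exactly when its two faces have values $2h$ and $2h+1$ for some $h\in\Z$, its \textbf{level}. The two open edges at a vertex border a common face, so the level is constant on clusters. As $|Y_j|\to\infty$ when $|j|\to\infty$, each vertical strip contains finitely many edges of a given level.

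We claim that almost surely each level $h$ has exactly one infinite path $P_h$, with one end going left and the other right. Call $c\in\Z$ a cut if $Y$ steps between $c$ and $c+1$ exactly once. As $Y$ is biased, the times of such steps form a stationary ergodic set of positive density, so the cuts are unbounded above and below. In each time direction, $X$ visits a whole half-line of integers. Hence $2h-X_i$ is a cut for infinitely many positive and infinitely many negative $i$. For such an $i$, exactly one edge of level $h$ joins $\{i\}\times\Z$ to $\{i+1\}\times\Z$. This edge cannot lie on a finite cycle, so an infinite path of level $h$ exists. Each end of such a path tends to the left or to the right, and uses all but finitely many of these edges on that side. So there is at most one end on each side, and the claim follows.

Now reverse the single sign $\xi_1$. This is a surgery with $S=\{1\}\times\Z$. Face values are unchanged for $i\le0$ and change by $-2\xi_1$ for $i\ge1$. Therefore the new path $P_h'$ contains a left ray of $P_h$ and a right ray of $P_{h+\xi_1}$. Both rays are common branches that escape $S$. By Theorem~\ref{t.graft}, $P_h$ and $P_{h+\xi_1}$ have the same type for every $h$. Since $\xi_1=\pm1$, all types agree.
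\end{proof}

\subsection{The Poisson zoo}

In this model \cite{RR}, each vertex $v$ has a Poisson$(\lambda)$ number $\psi_v$ and a sequence of finite connected sets containing $v$. The sets are translates of samples from a fixed law, and all choices are independent. These data form the labelling. The open sites are those covered by one of the first $\psi_v$ sets of some vertex $v$.

\begin{proof}[Proof of Theorem~\ref{t.zoo}]
Fix a simple path from $u$ to $v$, and increase $\psi_w$ by one at each of its vertices $w$. This is a surgery with $S$ finite. It adds finitely many edges to $\omega$ and connects $u$ to $v$. Every infinite cluster of $\omega$ is thus a branch of both $\omega$ and $\omega'$. If the clusters of $u$ and $v$ in $\omega$ are infinite, Theorem~\ref{t.graft} gives almost surely $f(\eta,u)=f(\eta',u)=f(\eta',v)=f(\eta,v)$.
\end{proof}

For an insertion tolerant percolation, opening a fixed path is a surgery by definition. The same proof then gives the theorem of \cite{LS} on Cayley graphs.

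\subsection{Tail properties}

A component property is \textbf{tail} if it has the same value at $(\eta,v)$ and $(\eta',v)$ whenever $\eta,\eta'$ differ at finitely many vertices and the two clusters of $v$ are infinite with finite symmetric difference.

\begin{proof}[Proof of Theorem~\ref{t.tail}]
Add to $\omega$ every edge of $G$ whose endpoints lie in the same cluster. The vertex sets of the clusters do not change, and clusters that differ in finitely many vertices now differ in finitely many edges.

Let $T=T_\omega$, and take $g_n,R_n$ from the proof of Lemma~\ref{l.orbit}. By Lemma~\ref{l.contour}(i) and Borel--Cantelli, we can fix $k_n\ge0$ such that almost surely every dart $b$ based in an infinite cluster satisfies
\[
\dist(b,T^{k_n}b)>2R_n\qquad\text{for all large }n.
\]
Call $b$ \textbf{positive} if this holds and also $g_n(\eta,T^{k_n}b)=1$ for all large $n$. By \eqref{e.read}, almost surely a dart based in an infinite cluster is positive exactly when that cluster has type~$1$.

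Put $\tilde f=f$ on finite clusters. On an infinite cluster $K$, put $\tilde f=1$ if and only if, for almost every $U$, some forward $T$-orbit in $K$ consists of positive darts. This is a component property, and $\tilde f=f$ almost surely by Fubini's theorem.

To see that $\tilde f$ is tail, let $\eta,\eta'$ differ on a finite set $S$ and have infinite clusters $K,K'$ with $K\sd K'$ finite. Lemma~\ref{l.contour}(ii) with $H=K\cap K'$ shows that $T$ and $T'$ agree on all but finitely many darts based in $K$. So each forward $T$-orbit in $K$ has a final segment that is a forward $T'$-orbit in $K'$. Let $b$ be a dart of this segment that is positive for $\eta$. For large $n$, the ball $B(T^{k_n}b,R_n)$ is at distance more than $R_n\ge n$ from $b$, and so misses $S$. Hence $b$ is positive for $\eta'$ too. Thus $\tilde f=1$ on $K$ implies $\tilde f=1$ on $K'$, and the converse follows by symmetry.
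\end{proof}

\end{document}
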